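\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Consistency of Model Selection Criteria for Misspecified Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study BIC, AIC and the evidence for finitely many hidden Markov models on general state spaces. The models need not be nested and none of them need be correct. Analytically parametrised models may also be non-identifiable and singular. The target is the smallest of the models closest to the data in Kullback--Leibler rate. We prove that the error probability of BIC converges and identify its limit, which characterises weak consistency. When the target satisfies a variance inequality, as every regular target does, BIC is strongly consistent if and only if it is weakly consistent, if and only if all equally close models satisfy the same inequality. We give the corresponding results for the evidence, for AIC and for general penalties. For other targets the equivalence is false: the likelihood ratio can be tight while the minimal strongly consistent penalty is $(\log n)^{b+o(1)}$, for any rational $b>0$.
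\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) fitted to real data is usually an approximation, chosen from several candidates by BIC, AIC or the evidence. \citet{ybs} proved that BIC and the evidence are strongly consistent for HMMs on general state spaces, and that AIC is not. Their models are nested and one of them is correct. Those containing the truth are identifiable, with non-singular Fisher information. They pose the misspecified and non-nested cases as an open problem. \citet{fuh} have since obtained consistency and error rates for BIC in a wider class of latent models, again for nested, correct and regular ones.

For misspecified HMMs, the maximum likelihood estimator is studied by \citet{mevel}, \citet{dm}, \citet{pouzo} and \citet{huang}. Selection among regular misspecified models goes back to \citet{nishii}, \citet{vuong} and, under high-level conditions for dependent data, \citet{sin}. Two regimes appear there: likelihood ratios fluctuate at scale $\log\log n$ if the best approximations coincide, and at scale $\sqrt{n\log\log n}$ otherwise. For singular models and independent data, \citet{gvh} find $\log\log n$ penalties for mixtures, and \citet{nguyen} treat misspecified factor models. The theory of the evidence in \citet{wat09} extends to misspecification under a variance inequality, the analogue of condition (B) below; see \citet{wat10}, and \citet{jin} for almost sure bounds. \citet{wat10} and \citet{naga} show that the usual asymptotics can fail without it.

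We keep the mixing condition of \citet{ybs} on the hidden chains and let the data be a weakly dependent process. The best-fitting models may be either regular, with two derivatives, or analytic and arbitrarily singular. Our results are the following.
\begin{itemize}
\item[(i)] The error probability of BIC converges. Its limit is a Gaussian probability, the same for every diverging penalty of size $n^{o(1)}$ (Theorem~\ref{th:bic}(i)). Two maximised log-likelihoods may each fluctuate at a polynomial scale and cancel to leading order, so expanding them separately is not enough. The main step is a limit theorem for their difference at all scales (Theorem~\ref{th:law}).
\item[(ii)] If the target model satisfies (B), then BIC is strongly consistent exactly when all best-fitting models satisfy (B), and otherwise it is not even weakly consistent (Theorem~\ref{th:bic}(ii)). Proposition~\ref{prop:ev} is the analogue for the evidence. These contain the main result of \citet{ybs}. A law of the iterated logarithm (LIL) with its exact constant gives the thresholds for general penalties (Theorem~\ref{th:lil}).
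\item[(iii)] The condition on the target cannot be removed. There are nested analytic models for which BIC is weakly but not strongly consistent, and every positive rational power of $\log n$ occurs as a critical penalty (Proposition~\ref{prop:logb}).
\end{itemize}
We do not obtain a necessary and sufficient condition for \emph{strong} consistency when the target violates (B).

Section~\ref{sec:setting} sets out the assumptions. Section~\ref{sec:hilbert} expresses all maximised log-likelihoods through one process in a Hilbert space, and Section~\ref{sec:lr} proves the limit theorems. Section~\ref{sec:cons} applies them to the criteria. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:final} lists what remains open.

\section{The Likelihood under Misspecification}
\label{sec:setting}

The data $\{y_t\}_{t\in\mathbb Z}$ form a stationary process with values in a Polish space. We work on the canonical space, with shift $T$ and $\mathcal F_t=\sigma(y_s:s\le t)$. The symbols $\PP$ and $\EE$ refer to the law of the data. Constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line.

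Each of the models $\mathcal M_1,\dots,\mathcal M_N$ has its own Polish state space with a probability measure $\mu$, and a compact parameter set $\Theta_k\subset\RR^{d_k}$. It has transition densities $q_\theta(x'|x)$ with respect to $\mu$, and observation densities $g_\theta(y|x)$ with respect to a measure common to all models. We omit the index $k$ when possible. Put
\[
\bar g_\theta(y)=\int g_\theta(y|x)\mu(dx),\qquad
\xi_\theta(y)=\big(q_\theta,\ g_\theta(y|\cdot)/\bar g_\theta(y)\big)\in L^\infty(\mu\otimes\mu)\times L^1(\mu).
\]
Conditions involving $y$ are required only on a set that contains $y_0$ w.p.~1.

\begin{assumption}\label{ass:model}
In each model, $0<q_-\le q_\theta(x'|x)\le q_+<\infty$. The map $\theta\mapsto q_\theta(x'|x)$ is continuous, $\theta\mapsto g_\theta(y|\cdot)$ is continuous in $L^1(\mu)$, and $\EE\sup_\theta|\log\bar g_\theta(y_0)|<\infty$.
\end{assumption}

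\begin{assumption}\label{ass:data}
\begin{itemize}
\item[(i)] For some $\delta>0$, the $\alpha$-mixing coefficients of the data satisfy $\sum_m\alpha(m)^{\delta/(4+2\delta)}<\infty$.
\item[(ii)] For each $n$, replacing the block $y_{0:n-1}$ by an independent copy of it gives a process whose law is absolutely continuous with respect to $\PP$.
\end{itemize}
\end{assumption}

Part (i) implies ergodicity. Part (ii) holds for independent data, and whenever each block has a positive conditional density given the other observations.

Let $\ell_n(\theta)=\log p_\theta(y_{0:n-1})$ be the log-likelihood with initial law $\mu$, and let $L_n^k=\max_{\Theta_k}\ell_n$. Another initial law, under which the likelihood of $y_0$ is positive and continuous in $\theta$, changes $\ell_n(\theta)$ by an amount bounded in $n$ and $\theta$. This affects none of our results on BIC and the evidence.

We need the forgetting of the filter for complex inputs; arguments of this kind appear in \citet{han} and \citet{tadic}. Let $\Xi$ be the set of pairs $\xi=(q,w)$, where $q$ is a transition density with values in $[q_-,q_+]$ and $w$ is a $\mu$-density. Let $\Xi_\epsilon$ be the set of complex pairs, with the same normalisations, at distance less than $\epsilon$ from $\Xi$. Define
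\begin{gather*}
\mathsf P_\xi(\phi)(x')=\frac{\int q(x'|x)w(x)\phi(x)\mu(dx)}{\int w\phi\,d\mu},\\
b_m(\xi_{-m:0})=\log\int w_0\cdot(\mathsf P_{\xi_{-1}}\circ\dots\circ\mathsf P_{\xi_{-m}})(1)\,d\mu .
\end{gather*}

\begin{lem}\label{lem:filter}
There is $\epsilon>0$ such that, for all $m\ge1$, $b_m$ is holomorphic on $\Xi_\epsilon^{m+1}$ and $|b_m(\xi_{-m:0})-b_{m-1}(\xi_{-m+1:0})|\le C\rho^m$ there.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of densities with values in $[q_-,q_+]$. Let $\mathcal P_\eta$ be the convex set of complex functions of integral one at $L^\infty$-distance less than $\eta$ from $\mathcal P$. For $\xi\in\Xi$, the map $\mathsf P_\xi$ preserves $\mathcal P$ and contracts Hilbert's projective metric by the factor $\tau=(q_+-q_-)/(q_++q_-)$ \citep{birkhoff}. On densities with values in $[q_-/2,2q_+]$, this metric is equivalent to the $L^\infty$-distance. Hence, at points of $\Xi^L\times\mathcal P$, the derivative in $\phi$ of an $L$-fold composition has norm at most $C\tau^L$ on functions of integral zero. Fix $L$ with $C\tau^L\le1/4$.

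A composition of at most $L$ maps is a quotient of multilinear forms, with denominator at least $q_-^L$ at these points. It is therefore holomorphic, with bounded first and second derivatives, in a uniform neighbourhood of them. Choose a small $\eta$ so that the derivative above has norm at most $1/2$ on $\Xi_\eta^L\times\mathcal P_\eta$. Then choose $\epsilon\le\eta$ so that moving each $\xi$ by less than $\epsilon$ moves these compositions by less than $\eta/2$.

With inputs in $\Xi_\epsilon$, every $L$-fold composition is now a $\frac12$-contraction of $\mathcal P_\eta$ into itself, and $\mathsf P_\xi(1)\in\mathcal P_\eta$. Finally, $b_m$ and $b_{m-1}$ arise by applying the same $m-1$ maps to $\mathsf P_{\xi_{-m}}(1)$ and to $1$, followed by the Lipschitz map $\phi\mapsto\log\int w_0\phi\,d\mu$.
\end{proof}

Put $f_0(\theta)=\log\bar g_\theta(y_0)$. For $m\ge1$, let $f_m(\theta)$ be $b_m-b_{m-1}$ evaluated at $\xi_t=\xi_\theta(y_t)$. Then $f_m$ is continuous in $\theta$ and depends only on $y_{-m:0}$. The sum $f=\sum_{m\ge0}f_m$ is the usual stationary term $\log p_\theta(y_0|y_{-\infty:-1})$ \citep[Ch.~13]{dms}, and
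\begin{equation}\label{eq:add}
\ell_n=\sum_{t=0}^{n-1}\sum_{m=0}^{t}f_m\circ T^t,\qquad
\sup_{n,\theta}\Big|\ell_n(\theta)-\sum_{t=0}^{n-1}f(\theta)\circ T^t\Big|\le C.
\end{equation}
By the ergodic theorem in $C(\Theta)$, w.p.~1,
\begin{equation}\label{eq:lln}
\sup_{\theta\in\Theta}|\ell_n(\theta)/n-\ell(\theta)|\to0,\qquad \ell(\theta):=\EE f(\theta).
\end{equation}

\begin{define}
A model is \emph{optimal} if it maximises $\max_{\Theta_k}\ell$ over $k$. The \emph{target} $\mathcal M_{k^*}$ is the optimal model of smallest dimension, which we assume to be unique. We fix a maximiser $\theta^\circ\in\Theta_{k^*}$ of $\ell$.
\end{define}

\begin{assumption}\label{ass:smooth}
Each optimal model is of one of the following two kinds.
\begin{itemize}
\item[(R)] \emph{Regular.} The maximiser $\theta_*$ of $\ell$ is unique and interior, and the difference $f_0(\theta_*)-f_0(\theta^\circ)$ is in $L^{2+\delta}$. On a closed ball about $\theta_*$, the densities are twice continuously differentiable in $\theta$, with
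\[
|\nabla q_\theta|+|\nabla^2q_\theta|\le C,\qquad |\nabla^jg_\theta(y|x)|\le W_j(y)\,g_\theta(y|x)\quad(j=1,2),
\]
where $W_1(y_0)\in L^{2+\delta}$ and $W_2(y_0)\in L^1$. The matrix $H=-\nabla^2\ell(\theta_*)$, whose existence is shown below, is non-singular.
\item[(A)] \emph{Analytic.} The set $\Theta$ is convex and semialgebraic, with non-empty interior. The maps $\theta\mapsto\xi_\theta(y)$ and $\theta\mapsto\log\bar g_\theta(y)$ extend holomorphically to a complex neighbourhood $U$ of $\Theta$. The first is bounded uniformly in $y$, and $\sup_U|f_0(\theta)-f_0(\theta^\circ)|\in L^{2+\delta}$.
\end{itemize}
\end{assumption}

Condition (A) involves no identifiability or non-singularity. For finite state spaces it covers finite alphabets with positive emission probabilities, and Student location--scale emissions when $\log(1+|y_0|)\in L^{2+\delta}$. It covers Gaussian emissions when the data are bounded.

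\begin{rem}\label{rem:ybs}
The setting of \citet{ybs} is a special case. Their Assumptions 2--5 imply Assumption~\ref{ass:model}. Data from such an HMM are geometrically mixing. The marginal density of $y_{0:n-1}$ and its conditional density given the other observations are both comparable to $\prod_t\bar g_{\theta^\circ}(y_t)$, so Assumption~\ref{ass:data} holds. For the same reason $f_0(\theta_*)-f_0(\theta^\circ)$ is bounded. Their Assumptions 6--9 then give (R), with $H$ equal to the Fisher information.
\end{rem}

\section{Reduction to a Hilbert Space}
\label{sec:hilbert}

The first part of the next lemma is the decomposition of \citet{gordin}. The second, in the spirit of \citet{livsic}, says that directions of zero asymptotic variance contribute only a bounded amount.

\begin{lem}\label{lem:gordin}
Let $F=\sum_{m\ge0}F_m$ take values in a separable Hilbert space, where $F_m$ is a function of $y_{-m:0}$ and $\|F_m\|_{L^{2+\delta}}\le C\rho^m$. Put $Z_n=\sum_{t=0}^{n-1}(F\circ T^t-\EE F)$.
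\begin{itemize}
\item[(i)] There are $\mathcal F_0$-measurable $D,G\in L^2$, with $\EE[D|\mathcal F_{-1}]=0$, such that
\[
Z_n=M_n+G\circ T^{-1}-G\circ T^{n-1},\qquad M_n=\textstyle\sum_{t=0}^{n-1}D\circ T^t.
\]
In particular, $Z_n-M_n=o(\sqrt n)$ w.p.~1.
\item[(ii)] Suppose also that $\|F_m\|\le C\rho^m$ w.p.~1 for $m\ge1$. If $\Pi$ is an orthogonal projection with $\Pi D=D$, then $\sup_n\|Z_n-\Pi Z_n\|\le C$ w.p.~1.
\end{itemize}
\end{lem}

\begin{proof}
(i) For Hilbert-valued $X,Y$ whose $\sigma$-fields have mixing coefficient $\alpha$, and $1/a+1/b+1/s=1$, one has $|\EE\ip XY-\ip{\EE X}{\EE Y}|\le15\,\alpha^{1/s}\|X\|_{L^a}\|Y\|_{L^b}$ \citep{dehling}. Hence, for $j>m$,
\[
\big\|\EE[F_m\circ T^j|\mathcal F_0]-\EE F_m\big\|_{L^2}\le C\rho^m\alpha(j-m)^{\delta/(4+2\delta)}.
\]
For $j\le m$ the bound $C\rho^m$ holds. So $G=\sum_{j\ge1}(\EE[F\circ T^j|\mathcal F_0]-\EE F)$ converges in $L^2$. Take $D=F-\EE F+G-G\circ T^{-1}$. The Borel--Cantelli lemma gives $G\circ T^n=o(\sqrt n)$.

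(ii) Replacing $F$ by $F-\Pi F$, we may assume $D=0$, and must bound $Z_n$. Let $y'$ be $y$ with $y_{0:n-1}$ replaced by an independent copy. By Assumption~\ref{ass:data}(ii), the identity in (i) also holds at $y'$. Since $y$ and $y'$ have the same past,
\[
Z_J(y)-Z_J(y')=G(T^{J-1}y')-G(T^{J-1}y).
\]
The right side tends to zero in probability as $J\to\infty$. Indeed, it vanishes for large $J$ if $G$ depends on finitely many coordinates. A general $G$ can be approximated in probability by such functions. The approximation is uniform in $J$, at $y$ by stationarity and at $y'$ by absolute continuity.

Let $A(y)=\sum_{t<n}\sum_{m\le t}F_m\circ T^t$, a function of $y_{0:n-1}$. For each $m$, at most $2m$ windows $[t-m,t]$ meet the block without lying inside it. So, for $J\ge n$, $Z_J(y)-Z_J(y')$ differs from $A(y)-A(y')$ by at most $C\sum_m m\rho^m$. It follows that $\|A(y)-A(y')\|\le C$ w.p.~1. Integrating over the copy gives $\|A-\EE A\|\le C$. Finally, $\|Z_n-(A-\EE A)\|\le C$, and no constant depends on $n$.
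\end{proof}

Let $V$ be a real Hilbert space and $E\subset\RR^d$ a compact set. We call $\{e_\theta\}_{\theta\in E}\subset V$ an \emph{analytic family} if the functions $\theta\mapsto\ip{e_\theta}z$ extend holomorphically to a fixed complex neighbourhood of $E$, linearly in $z$ and with modulus at most $C\|z\|$.

\begin{prop}\label{prop:rep}
Under Assumptions \ref{ass:model}--\ref{ass:smooth}, there are a separable Hilbert space $V$, an injective covariance operator $\Gamma$ on $V$, and random elements $S_n\in V$ with the following properties.
\begin{itemize}
\item[(i)] $S_n/\sqrt n\Rightarrow Z\sim N(0,\Gamma)$. W.p.~1, the sequence $S_n/\sqrt{2n\log\log n}$ is relatively compact, with cluster set $\mathcal K=\{\Gamma^{1/2}v:\|v\|\le1\}$.
\item[(ii)] Each optimal model has a compact semialgebraic set $E_k$, an analytic family $\{e_\theta\}_{\theta\in E_k}$ and an analytic function $K$ on $E_k$ with minimum $0$, such that, w.p.~1,
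\begin{gather}
L_n^k-\ell_n(\theta^\circ)=n\Phi_k(S_n/n)+R_n^k+o\big(1+\|S_n\|^2/n\big),\label{eq:rep}\\
\Phi_k(z):=\max_{\theta\in E_k}\{\ip{e_\theta}z-K(\theta)\},\qquad |R_n^k|\le C.\nonumber
\end{gather}
\end{itemize}
\end{prop}

\begin{proof}
\emph{Analytic models.} Shrink $U$ to a bounded convex neighbourhood of $\Theta$. By Cauchy's estimates and the identity theorem, we may assume $\xi_\theta(y)\in\Xi_\epsilon$ on $U$. Regard $f(\cdot)-f(\theta^\circ)$ as an element of the real Hilbert space of square-integrable holomorphic functions on $U$ that are real on $\Theta$. By Lemma~\ref{lem:filter}, it satisfies the hypotheses of both parts of Lemma~\ref{lem:gordin}.

\emph{Regular models.} The scalar $f(\theta_*)-f(\theta^\circ)$ satisfies the same hypotheses. To treat the derivatives, assume $W_2\ge W_1^2\ge1$. In any unit direction, the first two derivatives of $\xi_\theta(y)$ satisfy $\|\xi'\|\le CW_1(y)$ and $\|\xi''\|\le CW_2(y)$. By differentiation under the integral sign, the first derivative of $f_m$ can be computed along the curves $\xi+s\xi'$, and the second along $\xi+s\xi'+s^2\xi''/2$. For the $j$th derivative, these curves stay in $\Xi_\epsilon$ for complex $s$ with $|s|^j\max_tW_j(y_t)\le c$. Lemma~\ref{lem:filter} and Cauchy's estimates give, on the ball,
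\[
|\nabla^jf_m(\theta)|\le C\rho^m\max_{-m\le t\le0}W_j(y_t),\qquad j=1,2.
\]
Thus $\ell$ is twice continuously differentiable there, and the score $\nabla f(\theta_*)$ is centred and satisfies Lemma~\ref{lem:gordin}(i). The first two derivatives of the difference in \eqref{eq:add} are bounded by one integrable variable. By the ergodic theorem, $\nabla^2\ell_n/n\to\nabla^2\ell$ uniformly on the ball. With \eqref{eq:lln}, Taylor's formula yields, w.p.~1,
\begin{equation}\label{eq:taylor}
L_n^k=\ell_n(\theta_*)+\frac{1+o(1)}{2n}\,\nabla\ell_n(\theta_*)^\top H^{-1}\nabla\ell_n(\theta_*).
\end{equation}

\emph{The process $S_n$.} Collect these variables, over all optimal models, into $F\in\mathcal H_1\oplus\mathcal H_2$, where the finite-dimensional space $\mathcal H_2$ holds the scores. Apply Lemma~\ref{lem:gordin}(i). Let $\Gamma$ be the covariance of $D$, and $V=(\ker\Gamma)^\perp$. The projection $V_1$ of $V$ to $\mathcal H_1$ is closed, because $\dim\mathcal H_2<\infty$. So the map $V\to V_1$ has a bounded right inverse $B$. With $\Pi$ the projection of $\mathcal H_1$ onto $V_1$, put
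\[
S_n=M_n+B\big(\Pi Z_n^{(1)}-M_n^{(1)}\big)\in V.
\]
Then $S_n-M_n=o(\sqrt n)$, and $\|S_n^{(1)}-Z_n^{(1)}\|\le C$ by Lemma~\ref{lem:gordin}(ii).

Square-integrable, stationary and ergodic martingale differences in a separable Hilbert space satisfy the compact LIL, with cluster set $\mathcal K$ \citep{cuny}. They also satisfy the CLT, by the finite-dimensional martingale CLT and the identity $\EE\|M_n-PM_n\|^2=n\,\EE\|D-PD\|^2$ for finite-rank projections $P$. This proves (i).

For an analytic model, take $E_k=\Theta_k$ and $K=\ell(\theta^\circ)-\ell$. Let $\ip{e_\theta}z$ be the value at $\theta$ of the component of $z$ belonging to that model. By \eqref{eq:add},
\begin{equation}\label{eq:point}
\big|\ell_n(\theta)-\ell_n(\theta^\circ)-\ip{e_\theta}{S_n}+nK(\theta)\big|\le C.
\end{equation}
For a regular model, let $E_k$ be the unit ball of $\RR^{d_k}$ and $K(\theta)=\frac12\theta^\top H\theta$. Let $\ip{e_\theta}z=z'+\theta^\top z''$, where $z'$ and $z''$ are the scalar and score components of $z$. Then $\Phi_k(z)=z'+\frac12z''^\top H^{-1}z''$ for small $z$. Now \eqref{eq:rep} follows from \eqref{eq:point} or \eqref{eq:taylor}.
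\end{proof}

Assumptions \ref{ass:model}--\ref{ass:smooth} are in force from now on. Put $\sigma^2(\theta)=\ip{e_\theta}{\Gamma e_\theta}$.

\begin{define}
An optimal model satisfies \emph{condition (B)} if $\sigma^2\le CK$ on $E_k$.
\end{define}

For an analytic model, (B) reads
\[
\lim_{n\to\infty}\tfrac1n\operatorname{Var}\big[\ell_n(\theta)-\ell_n(\theta^\circ)\big]\le C\,\big(\ell(\theta^\circ)-\ell(\theta)\big),\qquad\theta\in\Theta_k .
\]
This is known as a Bernstein condition, or relatively finite variance. For a regular model, (B) says that the limit on the left vanishes at $\theta=\theta_*$. In particular, a regular target always satisfies (B).

\section{Asymptotics of the Likelihood Ratio}
\label{sec:lr}

Throughout, `subanalytic' means globally subanalytic. This class contains semialgebraic sets, and analytic functions restricted to compact semialgebraic sets. It is stable under Boolean operations, projections, maxima, closures and derivatives. We use the following facts \citep{vdd}.
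\begin{itemize}
\item[(S1)] A subanalytic function on $(0,1)$ either vanishes near $0$ or is asymptotic to $at^r$ as $t\downarrow0$, with $a\ne0$ and $r$ rational.
\item[(S2)] Given finitely many subanalytic maps on a subanalytic set, the set splits into finitely many connected subanalytic $C^2$ manifolds, on each of which the maps are $C^2$ and of constant rank.
\item[(S3)] The dimension of a non-empty subanalytic set $A$ is its Hausdorff dimension, and $\dim(\bar A\setminus A)<\dim A$. If all slices of $A$ in one coordinate have dimension at most $j$, then $\dim A\le j+1$.
\end{itemize}

Let $\mathcal C_m\subset V$ be the closure of the set of linear combinations of $m$ vectors $e_\theta$, taken from any optimal models. The space $V$ may be infinite-dimensional, but each $\mathcal C_m$ behaves like a finite-dimensional set. The proof uses the ideal generated by the family, a device going back to Bautin \citep[see][]{fy}.

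\begin{lem}\label{lem:compact}
The unit vectors of $\mathcal C_m$ form a compact set. Consequently, there are $c>0$ and a finite-rank orthogonal projection $P$ such that
\[
\ip u{\Gamma u}\ge c\|u\|^2,\qquad \|u\|\le2\|Pu\|,\qquad u\in\mathcal C_m.
\]
\end{lem}

\begin{proof}
The combinations with coefficients in $[-1,1]$ form finitely many analytic families. So it suffices to show, for one analytic family, that a sequence $e_{\theta_i}/\|e_{\theta_i}\|$ with $\theta_i\to\theta_0$ has a convergent subsequence.

Write $z(\cdot)$ for the holomorphic extension of $\ip{e_\cdot}z$. The ring of holomorphic germs at $\theta_0$ is Noetherian. Hence the ideal generated by all $z(\cdot)$ is generated by some $z_1(\cdot),\dots,z_J(\cdot)$. For large integers $l$, let $A_l$ be the set of $z\in V$ such that $z(\cdot)=\sum_ja_jz_j(\cdot)$ on the polydisc of radius $1/l$ about $\theta_0$, with holomorphic $a_j$ bounded by $l$. These sets cover $V$. They are convex and symmetric, and closed by Montel's theorem. By Baire's theorem, one of them contains a ball about $0$.

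Thus all $z$ with $\|z\|\le1$ have such a representation on one polydisc. The coefficients are uniformly bounded, hence uniformly Lipschitz near $\theta_0$. Pass to a subsequence along which the bounded ratios $z_j(\theta_i)/\|e_{\theta_i}\|$ converge. Then
\[
\ip{e_{\theta_i}}z/\|e_{\theta_i}\|=\sum_ja_j(\theta_i)\,z_j(\theta_i)/\|e_{\theta_i}\|
\]
converges uniformly over $\|z\|\le1$, as required. The two inequalities follow from compactness and the injectivity of $\Gamma$.
\end{proof}

\subsection{Convergence in Law at All Scales}

For an optimal model $\mathcal M_k$, put
\[
\Lambda_n^k=L_n^k-L_n^{k^*},\qquad \Delta^k=\Phi_k-\Phi_{k^*},\qquad
\Delta_r^k(z)=\lim_{t\downarrow0}t^{-r}\Delta^k(tz).
\]
The function $\Delta^k$ is Lipschitz. The limit exists in $[-\infty,\infty]$ by (S1), since $t\mapsto\Delta^k(tz)$ is subanalytic for each $z$. It is positively homogeneous of degree $r$. However, the functions $z\mapsto t^{-r}\Delta^k(tz)$ need not be equicontinuous, so pointwise convergence does not let us apply the CLT. The next theorem supplies what is missing.

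\begin{theorem}\label{th:law}
\begin{itemize}
\item[(i)] For almost every $z$ under the law of $Z$, and every rational $r\ge1$, we have $t_i^{-r}\Delta^k(t_iz_i)\to\Delta_r^k(z)$ whenever $t_i\downarrow0$ and $z_i\to z$.
\item[(ii)] In $[-\infty,\infty]$, $n^{r/2-1}\Lambda_n^k\Rightarrow\Delta^k_r(Z)$ for rational $r\in[1,2)$. Also, $\Lambda_n^k-R_n\Rightarrow\Delta^k_2(Z)$ for some $R_n$ with $|R_n|\le C$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from (i) with $t=n^{-1/2}$, by Proposition~\ref{prop:rep} and the extended continuous mapping theorem.

For (i), fix rationals $r\ge1$ and $x\ne0$. Let $\mathcal N$ be the closed set of limits of sequences $z_i$ such that $\Delta^k(t_iz_i)=xt_i^r$ for some $t_i\downarrow0$. It suffices to prove that $\PP[Z\in\mathcal N]=0$. Indeed, if $z\notin\mathcal N$, the continuous function $t^{-r}\Delta^k(tz')-x$ has no zero for small $t>0$ and $z'$ in a ball about $z$. It therefore has constant sign there. Letting $x$ range over the non-zero rationals gives (i).

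The idea is that a level set of $\Delta^k$ lies in the envelope of a finite-dimensional family of hyperplanes. We show that limits of these envelopes still have positive codimension.

\emph{Step 1: stationarity.} For $\theta\in E_k$ and $\theta'\in E_{k^*}$, define
\[
h(t,\theta,\theta')=\big(\,t(e_\theta-e_{\theta'}),\ K(\theta')-K(\theta)-xt^r\,\big)\in V\oplus\RR ,
\]
and write $\hat z=(z,1)$. Suppose that $\Delta^k(tz)=xt^r$, and let $\theta,\theta'$ attain $\Phi_k(tz)$ and $\Phi_{k^*}(tz)$. Then $\ip h{\hat z}=0$. Along any two-sided $C^1$ curve in $E_k\times E_{k^*}$ through $(\theta,\theta')$, both maximised functions have derivative zero at that point. So $\hat z$ is also orthogonal to the derivative of $h$ along the curve.

Take $P$ from Lemma~\ref{lem:compact} with $m=8$, extended by the identity on $\RR$. On $\mathcal C:=\mathcal C_4\times\RR$, the map $P$ has a $2$-Lipschitz inverse $Q$, and $P\mathcal C$ is closed.

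We claim that $h\ne0$ at such a pair of maximisers once $t$ is small. The set $\{e_\theta=e_{\theta'}\}=\{Pe_\theta=Pe_{\theta'}\}$ is subanalytic. Split it by (S2) for the function $K(\theta')-K(\theta)$. If $h=0$, stationarity shows that the pair lies in a piece of rank zero. Then $xt^r$ is one of finitely many numbers, which is impossible for small $t$.

\emph{Step 2: a dimension bound.} Split $\{(t,\theta,\theta'):0<t<1,\ h\ne0\}$ by (S2) for the maps $t$ and $(t,Ph/\|Ph\|)$. Discard the pieces on which $t$ is constant. On each remaining piece, the slices with fixed $t$ are $C^2$ manifolds on which $Ph/\|Ph\|$ has a constant rank $j$.

Let $L(t,\theta,\theta')$ be the span of $h$ and its derivatives along the slice. Derivatives are limits of difference quotients, so $L\subset\mathcal C$. Hence $\dim L=\dim PL=j+1$. By the constant rank theorem, the image of a small part of a slice is a $j$-dimensional $C^2$ manifold. The space $PL$ is spanned by the image point and the tangent space there, so it is a $C^1$ function of that point. For fixed $t$, the spaces $PL$ therefore form a subset of dimension at most $j$ of a finite-dimensional Grassmannian.

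The set of all pairs $(t,PL)$ is subanalytic, of dimension at most $j+1$. By (S3), the set $\mathcal L$ of limits of $PL$ as $t\downarrow0$ satisfies $\dim\mathcal L\le j$. Each $L_0\in\mathcal L$ lies in $P\mathcal C$, and $Q$ is linear on it by continuity.

Let $z\in\mathcal N$. Pass to a subsequence for which the maximisers lie in one piece and $PL$ converges. Step 1 then gives
\begin{equation}\label{eq:wall}
\hat z\perp QL_0\quad\text{for some }L_0\in\mathcal L .
\end{equation}

\emph{Step 3: the probability of \eqref{eq:wall}.} Fix a piece and $R\ge1$, and consider only $\|z\|\le R$. Suppose that \eqref{eq:wall} holds with $L_0$ within a small distance $\epsilon$ of a given $L_1\in\mathcal L$. Since $Q$ is Lipschitz,
\begin{equation}\label{eq:slab}
|\ip{\hat z}u|\le C_R\,\epsilon\quad\text{for all unit vectors }u=(u_V,u_\RR)\in QL_1 .
\end{equation}
If some such $u$ has $\|u_V\|\le1/(4R)$, then $|\ip{\hat z}u|\ge1/2$ and \eqref{eq:slab} is impossible. Otherwise, Lemma~\ref{lem:compact} gives $\operatorname{Var}\ip{\hat Z}u\ge c_R$ for all such $u$. The projection of $\hat Z$ on the $(j+1)$-dimensional space $QL_1$ then has a bounded density. In both cases \eqref{eq:slab} has probability at most $C_R\,\epsilon^{j+1}$.

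Since $\dim\mathcal L\le j$, we can cover $\mathcal L$ by balls centred in $\mathcal L$ whose radii make $\sum_i\epsilon_i^{j+1}$ arbitrarily small. Hence $\PP[Z\in\mathcal N,\ \|Z\|\le R]=0$ for every $R$.
\end{proof}

\subsection{A Law of the Iterated Logarithm}

For an optimal model, the function
\[
\omega_k(t)=\max_{\theta\in E_k}\{t\sigma(\theta)-K(\theta)\}
\]
is subanalytic and non-decreasing, with $0\le\omega_k(t)\le Ct$. Condition (B) is equivalent to $\omega_k(t)=O(t^2)$ as $t\downarrow0$. One direction is immediate; for the other, take $t=c\sigma(\theta)$ with $c$ small. If (B) holds, put $r_k=2$. Otherwise (S1) gives a rational $r_k\in[1,2)$ with $\omega_k(t)\sim at^{r_k}$ and $a>0$. Define
\[
u_n(r)=n^{1-r/2}(2\log\log n)^{r/2}.
\]

\begin{theorem}\label{th:lil}
The limit $\Psi_k(z)=\lim_{t\downarrow0}t^{-r_k}\Phi_k(tz)$ is finite and continuous, and the convergence is uniform on compact sets. With $s_k=\min(r_k,r_{k^*})$, w.p.~1,
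\begin{gather*}
\limsup_n\frac{L_n^k-\ell_n(\theta^\circ)}{u_n(r_k)}=\max_{\mathcal K}\Psi_k=\lim_{t\downarrow0}\frac{\omega_k(t)}{t^{r_k}},\\
\limsup_n\frac{\Lambda_n^k}{u_n(s_k)}=\kappa_k:=\max_{\mathcal K}\Delta^k_{s_k}<\infty .
\end{gather*}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:compact} gives $\|e_\theta\|\le C\sigma(\theta)$. Hence $|\Phi_k(z)|\le\omega_k(C\|z\|)$; for the lower bound, use a zero of $K$. The convex functions $z\mapsto t^{-r_k}\Phi_k(tz)$, $t\le1$, are thus uniformly bounded on each ball, and so uniformly Lipschitz there. They converge pointwise by (S1), hence uniformly on compact sets. In particular, $\Delta^k_{s_k}$ is finite and continuous.

Put $t_n=\sqrt{2\log\log n/n}$ and $z_n=S_n/\sqrt{2n\log\log n}$. By Proposition~\ref{prop:rep}, w.p.~1,
\[
L_n^k-\ell_n(\theta^\circ)=n\Phi_k(t_nz_n)+o(\log\log n)=u_n(r_k)\,\big(\Psi_k(z_n)+o(1)\big).
\]
Both upper limits follow, since the cluster set of $z_n$ is $\mathcal K$. Finally, $\max_{z\in\mathcal K}\ip{e_\theta}z=\sigma(\theta)$, so $\max_{z\in\mathcal K}\Phi_k(tz)=\omega_k(t)$.
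\end{proof}

\section{Consistency of BIC, the Evidence and AIC}
\label{sec:cons}

Let $\hat k_n$ minimise $-L_n^k+d_kc_n$, where $0<c_n=o(n)$. BIC corresponds to $c_n=\frac12\log n$ and AIC to $c_n=1$. The criterion is \emph{strongly consistent} if $\hat k_n\to k^*$ w.p.~1, and \emph{weakly consistent} if this holds in probability. By \eqref{eq:lln}, non-optimal models are eventually never selected. So we need only compare $\Lambda_n^k$ with $(d_k-d_{k^*})c_n$ for optimal $k\ne k^*$. Since $\Gamma$ is injective, $Z$ charges every non-empty open subset of $V$.

\subsection{BIC and the Evidence}

Define
\[
\mathfrak p=\PP\big[\,\Delta_2^k(Z)=+\infty\text{ for some optimal }k\,\big].
\]

\begin{theorem}\label{th:bic}
\begin{itemize}
\item[(i)] If $c_n\to\infty$ and $c_n=n^{o(1)}$, then $\PP[\hat k_n\ne k^*]\to\mathfrak p$. In particular, BIC is weakly consistent if and only if $\mathfrak p=0$.
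\item[(ii)] If the target satisfies (B), the following are equivalent:
\begin{itemize}
\item[(a)] BIC is strongly consistent;
\item[(b)] BIC is weakly consistent;
\item[(c)] every optimal model satisfies (B).
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $z$ satisfy Theorem~\ref{th:law}(i) for all optimal $k$, and let $z_n\to z$. If $\Delta_2^k(z)<+\infty$, then $n\Delta^k(z_n/\sqrt n)$ is bounded above. If $\Delta_2^k(z)=+\infty$, then (S1) gives a rational $r\in[1,2)$ with $\Delta_r^k(z)=+\infty$. In that case $n\Delta^k(z_n/\sqrt n)\ge n^{1-r/2}$ for large $n$. By \eqref{eq:rep} and the extended continuous mapping theorem, $\max_k(\Lambda_n^k)_+/c_n$ converges in law to a variable equal to $\infty$ with probability $\mathfrak p$, and to $0$ otherwise.

(ii) Under (c), Theorem~\ref{th:lil} gives $\Lambda_n^k\le C\log\log n$ eventually, so (a) holds. Clearly (a) implies (b). If $\mathcal M_k$ violates (B), then $r_k<2=r_{k^*}$, so $\Delta^k_{r_k}=\Psi_k$. By Theorem~\ref{th:lil}, this function is positive on a non-empty open set. There $\Delta_2^k=+\infty$, so $\mathfrak p>0$ and (b) fails.
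\end{proof}

Let $p_k=\int_{\Theta_k}e^{\ell_n(\theta)}\pi_k(d\theta)$ be the evidence. For optimal models, we assume that the prior $\pi_k$ has a density bounded away from $0$ and $\infty$ near the maximisers of $\ell$. Then
\begin{equation}\label{eq:rlct}
v_k(n):=\int_{\Theta_k}e^{-n(\ell(\theta^\circ)-\ell(\theta))}\pi_k(d\theta)\asymp n^{-\lambda_k}(\log n)^{m_k-1}
\end{equation}
for a rational $\lambda_k\ge0$, the learning coefficient, and an integer $m_k\ge1$. For analytic models this is the standard estimate of a Laplace integral with analytic phase over a compact semianalytic set \citep{wat09,lin}. For regular models, $\lambda_k=d_k/2$ and $m_k=1$.

\begin{prop}\label{prop:ev}
\begin{itemize}
\item[(i)] For optimal $k$, $\log p_k=L_n^k+O(\log n)$ w.p.~1. Hence the error probability of the evidence has lower limit at least $\mathfrak p$.
\item[(ii)] Suppose that all optimal models satisfy (B), and that $\lambda_k>\lambda_{k^*}$ for all optimal $k\ne k^*$. Then $p_k/p_{k^*}\to0$ w.p.~1 for every $k\ne k^*$.
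\item[(iii)] If the target is regular, the hypothesis of (ii) is necessary, even for convergence in probability.
\end{itemize}
\end{prop}

\begin{proof}
(i) Clearly $\log p_k\le L_n^k$. By the ergodic theorem, eventually $|\nabla\ell_n|\le Cn$ near the maximisers of $\ell$. By \eqref{eq:lln}, the maximisers of $\ell_n$ approach that set. A ball of radius $1/n$ about one of them has prior mass at least $cn^{-d_k}$, by convexity of $\Theta_k$ in case (A). This gives the lower bound. For the second claim, use the proof of Theorem~\ref{th:bic}(i) with $c_n=(\log n)^2$.

(ii) Put $\bar K=\ell(\theta^\circ)-\ell$. Under (B), for large $n$ and all $\theta$ near the maximisers of $\ell$,
\[
\big|\ell_n(\theta)-\ell_n(\theta^\circ)+n\bar K(\theta)\big|\le\tfrac n2\bar K(\theta)+C\big(1+\|S_n\|^2/n\big).
\]
In case (A), this follows from \eqref{eq:point} and $\|e_\theta\|\le C\sqrt{K(\theta)}$. In case (R), it follows from Taylor's formula, because $e_0=0$ makes $\ell_n(\theta_*)-\ell_n(\theta^\circ)$ bounded. By \eqref{eq:lln}, the rest of $\Theta_k$ contributes an exponentially small amount to $p_ke^{-\ell_n(\theta^\circ)}$. Comparing with $v_k(n/2)$ and $v_k(3n/2)$ gives
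\begin{equation}\label{eq:ev}
\log p_k=\ell_n(\theta^\circ)-\lambda_k\log n+(m_k-1)\log\log n+O\big(1+\|S_n\|^2/n\big).
\end{equation}
The last term is $O(\log\log n)$ w.p.~1. This proves (ii) for optimal $k$, and \eqref{eq:lln} handles the others.

(iii) If some optimal model violates (B), then $\mathfrak p>0$ and (i) applies. Otherwise some optimal $k\ne k^*$ has $\lambda_k\le\lambda_{k^*}$, while $m_k\ge1=m_{k^*}$. By \eqref{eq:ev}, $\log(p_k/p_{k^*})$ is bounded below in probability.
\end{proof}

Call the models \emph{nested} if each is obtained from the next by fixing its last coordinates.

\begin{cor}\label{cor:nested}
Suppose that the models are nested and the optimal ones are regular. Then BIC and the evidence are strongly consistent, whether or not any model is correct. For optimal $k\ne k^*$, w.p.~1,
\begin{equation}\label{eq:eig}
\limsup_n\frac{\Lambda_n^k}{\log\log n}=\lambda_{\max}\Big(\Sigma^{1/2}\big(H^{-1}-\operatorname{diag}(H_{11}^{-1},0)\big)\Sigma^{1/2}\Big).
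\end{equation}
Here $\Sigma$ is the asymptotic covariance of $\nabla\ell_n(\theta_*)/\sqrt n$ in $\mathcal M_k$, and $H_{11}$ is the block of $H$ belonging to $\mathcal M_{k^*}$.
\end{cor}

\begin{proof}
By uniqueness, $\theta_*$ is the image of $\theta^\circ$, so (B) holds. Also $\lambda_k=d_k/2>\lambda_{k^*}$. Finally, $2\Delta_2^k$ is the quadratic form of $H^{-1}-\operatorname{diag}(H_{11}^{-1},0)$ in the score component. Apply Theorem~\ref{th:lil}.
\end{proof}

By Remark~\ref{rem:ybs}, this contains the consistency theorem of \citet{ybs}, and it needs no third or fourth derivatives for the evidence. For correct models $\Sigma=H$, and \eqref{eq:eig} equals $1$, the constant of \citet{hq}.

\subsection{AIC}

\begin{prop}
If $\PP[\Delta_2^k(Z)>0]>0$ for some optimal $k$, then the error probability of AIC has a positive lower limit. This applies in Corollary~\ref{cor:nested} whenever \eqref{eq:eig} is non-zero.
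\end{prop}

\begin{proof}
By Theorem~\ref{th:law}(i), $\Delta_2^k$ exceeds a positive constant on a non-empty open set. By homogeneity, it exceeds any given constant on such a set. Theorem~\ref{th:law}(ii) now gives $\liminf_n\PP[\Lambda_n^k>C]>0$ for every $C$.
\end{proof}

\subsection{General Penalties}

\begin{prop}\label{prop:general}
\begin{itemize}
\item[(i)] If $\liminf_n(d_k-d_{k^*})c_n/u_n(s_k)>\kappa_k$ for all optimal $k\ne k^*$, the criterion is strongly consistent. In particular, $c_n/\sqrt{n\log\log n}\to\infty$ always suffices.
\item[(ii)] If $\limsup_n(d_k-d_{k^*})c_n/u_n(s_k)<\kappa_k$ for some optimal $k\ne k^*$, then w.p.~1 $\hat k_n\ne k^*$ infinitely often.
\end{itemize}
If the target satisfies (B) and $\mathcal M_k$ does not, then $\kappa_k=\lim_{t\downarrow0}t^{-r_k}\omega_k(t)>0$.
\end{prop}

\begin{proof}
All statements follow from Theorem~\ref{th:lil}. For the last one, $\Delta^k_{s_k}=\Psi_k$.
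\end{proof}

\section{Examples}
\label{sec:ex}

The examples use models $N(m,I)$ with $m$ in a given set, that is, HMMs with one hidden state. For standard normal data, $\ell=-|m|^2/2$ up to a constant.

Every exponent in Theorem~\ref{th:lil} occurs. Take independent $N(0,I_2)$ data and integers $j>2i>0$. Compare the target $m=(1,0)$ with the larger model
\[
m(\theta)=(1+\theta^j)(\cos\theta^i,\sin\theta^i),\qquad\theta\in[0,1].
\]
Then $\sigma\asymp\theta^i$ and $K\asymp\theta^j$. So $r_k=j/(j-i)$, an arbitrary rational in $(1,2)$. The arc $(\cos\theta,\sin\theta)$ gives $r_k=1$. BIC and the evidence are inconsistent in all these cases.

The next result shows what can happen when the target violates (B).

\begin{prop}\label{prop:logb}
For each rational $b>0$, there are two nested analytic models, both optimal for independent $N(0,I_5)$ data, whose log-likelihood ratio $\Lambda_n$ is tight and satisfies
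\[
\limsup_n\frac{\log\Lambda_n}{\log\log n}=b\quad\text{w.p.~1}.
\]
BIC is weakly consistent for every $b$, and strongly consistent if and only if $b<1$.
\end{prop}

\begin{proof}
For a unit vector $v\in\RR^4$, let $\varphi(v)\in[0,\pi]$ be its angle with the first axis. The larger model is
\[
m=(1+\zeta)(v\cos\eta,\ \sin\eta),\qquad\zeta=\eta^2\varphi(v)^b+\eta^4,\qquad|\eta|\le1,
\]
and the target is $\eta=0$. If $b=i/j$, spherical coordinates with $\varphi=w^j$ make both models analytic on boxes. Both have $\min|m|=1$.

Write $\sum_{t<n}y_t=(X,X_0)$, with $X=(X_1,X')\in\RR\times\RR^3$, and put $\varphi_n=\varphi(X/|X|)$. Then
\begin{equation}\label{eq:exL}
\Lambda_n=\max_{v,\eta}\Big\{(1+\zeta)\big(\ip vX\cos\eta+X_0\sin\eta\big)-|X|-n(\zeta+\zeta^2/2)\Big\}.
\end{equation}
For decreasing $\psi$, Brownian motion in $\RR^3$ has norm below $\sqrt t\,\psi(t)$ at arbitrarily large times with probability $1$ or $0$, according as $\sum_l\psi(2^l)$ diverges or converges \citep{de}. Its oscillation between consecutive integers is $O(\sqrt{\log n})$. Hence, w.p.~1 and for every $\epsilon>0$,
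\begin{equation}\label{eq:de}
|X'|\ge\frac{\sqrt n}{(\log n)^{1+\epsilon}}\ \text{ eventually},\qquad
|X'|\le\frac{\sqrt n}{\log n\,\log\log n}\ \text{ infinitely often}.
\end{equation}
With the LIL, $\varphi_n\ge|X'|/|X|\ge(\log n)^{-1-o(1)}$. We claim that, for large $n$,
\begin{equation}\label{eq:order}
c\,\frac{X_0^2}{n\varphi_n^b}\le\Lambda_n\le C\,\frac{X_0^2}{n\varphi_n^b}.
\end{equation}

Eventually $|(X,X_0)|\le n/2$. The expression in \eqref{eq:exL} is then at most
\[
|X_0\eta|-n\zeta/2-\big(|X|-\ip vX_+\big).
\]
If $\varphi(v)\ge\varphi_n/2$, this is at most the right side of \eqref{eq:order}. Otherwise it is negative, because $|X|-\ip vX_+\ge c|X|\varphi_n^2\ge n^{1/2-o(1)}$, while $|X_0\eta|-n\eta^4/2\le n^{1/3+o(1)}$.

For the lower bound, take $v=X/|X|$ and $\eta=X_0/(8n\varphi_n^b)$, so that $|\eta|\le n^{-1/2+o(1)}$. The expression is then at least
\[
X_0\sin\eta-|X|\eta^2/2-2n\zeta=\big(\tfrac18-\tfrac1{32}-o(1)\big)\,X_0^2/(n\varphi_n^b).
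\]
This proves \eqref{eq:order}. The laws of $X_0^2/n$ and $\varphi_n$ do not depend on $n$, so $\Lambda_n$ is tight. Also, $\Lambda_n\le(\log n)^{b+o(1)}$.

Finally, condition on the path of $X'$. At each of the infinitely many times in \eqref{eq:de}, the event $\{X_1\ge\sqrt n,\ X_0\ge\sqrt n\}$ has the same positive probability. By the Hewitt--Savage law, it occurs at infinitely many of them w.p.~1. At those times $\varphi_n\le|X'|/X_1$, so $\Lambda_n\ge c(\log n\,\log\log n)^b$.
\end{proof}

\begin{rem}
Without either part of Assumption~\ref{ass:data}, or with analyticity weakened to smoothness, Theorem~\ref{th:bic}(ii) fails.
\begin{itemize}
\item[(i)] For fractional Gaussian noise with Hurst index $\mathsf h>1/2$, the nested regular models $N(0,1)$ and $N(\theta,1)$ have $\Lambda_n$ of order $n^{2\mathsf h-1}$. So ergodicity alone is not enough.
\item[(ii)] Let $y_t=\varepsilon_t-\varepsilon_{t-1}$, with $\varepsilon_t$ independent Student variables with four degrees of freedom. The regular models $N(-1,1)$ and $N(1+\theta^2,1)$ are optimal and satisfy (B). Yet $\Lambda_n\ge2(\varepsilon_{n-1}-\varepsilon_{-1})$, which exceeds $\log n$ infinitely often. Only Assumption~\ref{ass:data}(ii) fails.
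\item[(iii)] For $N(0,I_2)$ data, compare $m=(1,0)$ with the curve
\[
m(\theta)=\big(1+\theta^2/\sqrt{\log(1/\theta)}\big)(\cos\theta,\sin\theta),\qquad\theta\in[0,\tfrac12],
\]
which is $C^\infty$ in $s\ge0$ when $\theta=e^{-1/s^2}$. Condition (B) fails. However, splitting at $\theta=1/n$ gives $\Lambda_n=O(\sqrt{\log n}\,\log\log n)$, so BIC is strongly consistent.
\end{itemize}
\end{rem}

\section{Conclusions and Remarks}
\label{sec:final}

For regular or analytic HMMs, consistency of BIC depends neither on correctness nor on nesting. Weak consistency is equivalent to $\mathfrak p=0$. When the target satisfies (B), weak and strong consistency both reduce to (B) for the other optimal models. If it fails, the penalty must grow like a power of $n$.

Two questions remain open. The first is an exact criterion for strong consistency when the target violates (B). Proposition~\ref{prop:logb} shows that it must take account of how closely $S_n/\sqrt n$ approaches certain sets of Gaussian measure zero, which suggests a test in terms of capacity. The second is the removal of the two-sided bound on $q_\theta$. We use it for the uniform complex neighbourhood in Lemma~\ref{lem:filter}, and it excludes stochastic volatility models as candidates.

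\end{document}
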